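\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\begin{document}
\title{Large positive values of the lattice point discrepancy of algebraic ovals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P(t)$ be the error term in the lattice point problem for the dilates of a convex planar domain with positive curvature. We show that $P(t)/\sqrt t$ is unbounded above whenever the boundary is an algebraic oval, which extends Ingham's theorem for the circle. For ovals defined over $\Qb$ we obtain $P(t)=\Omega_+(t^{1/2}(\log\log t)^{1/4-\varepsilon})$. One suitable algebraic arc in the boundary is enough.
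\end{abstract}
\maketitle

\section{Introduction}

By an \emph{oval} we mean a compact convex set $D\subset\R^2$, with the origin in its interior, whose boundary is $C^\infty$ and has nowhere vanishing curvature. Its lattice point discrepancy is
\[
P(t)=\#(\Z^2\cap tD)-\operatorname{area}(D)\,t^2 .
\]
The mean square of $P(t)/\sqrt t$ is bounded \textbf{\cite{N2}}, and Nowak \textbf{\cite{N1}} proved that $P(t)=\Omega_-(t^{1/2}(\log t)^{1/4})$ for every oval. The question we address is whether $P(t)/\sqrt t$ is also unbounded above.

Call $D$ \emph{algebraic} if its boundary is real-analytic and lies on an algebraic curve. The coefficients of the curve may be arbitrary real numbers. If they can be taken algebraic, we say that $D$ is defined over $\Qb$. An example is $x^4+y^4+x^2+y^2\le1$. We write $\log_j$ for the $j$-fold iterated logarithm.

\begin{theo}\label{T1}
Let $D$ be an algebraic oval. Then
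\[
\limsup_{t\to\infty}\frac{P(t)}{\sqrt t}=+\infty .
\]
More precisely, there is a constant $C=C(D)$ such that for all large $V$, and for each choice of sign, the set of $t$ with $\pm P(t)>V\sqrt t$ has lower density at least $\exp(-CV^4(\log V)^{12})$. If $D$ is defined over $\Qb$, then
\[
P(t)=\Omega_+\big(t^{1/2}(\log_2t)^{1/4}(\log_3t)^{-7/2}\big).
\]
\end{theo}

For the disc, unboundedness from above is due to Ingham \textbf{\cite{I}}. It was made quantitative by Gangadharan \textbf{\cite{G}}, and then by Corr\'adi and K\'atai \textbf{\cite{CK}}, whose bound for the disc is stronger than ours. For the negative values in that case see Lamzouri \textbf{\cite{L}}. The tail estimates of Bleher, Cheng, Dyson and Lebowitz \textbf{\cite{BCDL}} for the disc show that the exponent $4$ in Theorem \ref{T1} cannot be lowered. Closest to our work is the paper of K\"uhleitner, Nowak, Schoissengeier and Wooley \textbf{\cite{KNSW}}, who gained a factor $(\log_2t)^{1/4}$ on the positive side for the remainder attached to the curve $|x|^3+|y|^3=1$. These results depend on the linear independence of explicit radicals. For a general oval, Bleher \textbf{\cite{B}} showed that $P(t)/\sqrt t$ has a limiting distribution, and we know of no bound beyond $\Omega_+(\sqrt t)$. The subject is surveyed in \textbf{\cite{IKKN}}.

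The frequencies in the expansion of $P(t)/\sqrt t$ are the values at lattice points of the support function
\[
H(u)=\max_{x\in D}\langle x,u\rangle .
\]
We say that $D$ has an \emph{admissible arc} if there are an open sector $\Sigma\subset\{u_2\neq0\}$ and an irreducible $\Phi\in\C[x,Y]$ such that
\begin{equation}\label{phi}
\Phi\big(u_1/u_2,\,H(u)/u_2\big)=0\qquad(u\in\Sigma),
\end{equation}
and the algebraic function $Y(x)$ defined by $\Phi=0$ has a pole or a branch point at some $\beta\in\C\setminus\Q$. Nothing further is assumed about the rest of the boundary.

\begin{theo}\label{T2}
The conclusions of Theorem \ref{T1} hold for every oval with an admissible arc, the last one provided that $\Phi$ has algebraic coefficients. If $\Phi$ has algebraic coefficients and is linear in $Y$, then
\[
P(t)=\Omega_+\big(t^{1/2}(\log t)^{1/4}(\log_2t)^{-15/4}\big).
\]
\end{theo}

The last statement applies, for instance, when $H(x,1)=2-(1+x^2)^{-1}$ near $x=0$.

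Our plan is to average $P(t)/\sqrt t$ against the non-negative weight
\[
W(t)=\prod_{i\le k}\Big(1+\eta\cos\big(2\pi tH(v_i)-\tfrac{3\pi}4\big)\Big),
\]
for suitable lattice points $v_i$. Weights of this kind are classical in proofs of Kronecker's theorem. As in Drury's work on Sidon sets \textbf{\cite{Dr}}, the small parameter $\eta$ suppresses the frequencies that we cannot control. The $v_i$ are chosen so that each $H(v_i)$ is ramified, or non-integral, at a prime of its own. This use of ramification goes back to Dvornicich and Zannier \textbf{\cite{DZ}}.

\begin{rem}
We do not settle the question for all ovals, nor for all ovals with analytic boundary. Theorem \ref{T2} also leaves out arcs whose singularities are all rational or infinite, such as arcs of the parabola $y=x^2$.
\end{rem}

\section{Main lemmas}

The first lemma is analytic, and holds for any oval.

\begin{lemm}\label{L1}
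For every oval there are constants $c,C>0$ with the following property. Let $R\ge C$, $k\ge CR^{7/4}$ and $0<\Lambda\le c$. Suppose that $v_1,\dots,v_k\in\Z^2$ satisfy $|v_i|\le R$ and
\begin{equation}\label{sep}
\Big|\sum_{i\le k}e_iH(v_i)\Big|\ge\Lambda\qquad\text{for all non-zero }e\in\{0,\pm1,\pm2\}^k .
\end{equation}
Then for $T\ge(2^k/\Lambda)^C$ and each choice of sign,
\[
\operatorname{meas}\big\{1\le t\le T:\ \pm P(t)>ck^2R^{-7/2}\sqrt t\,\big\}\ge cT\exp(-Ck^2/R^2).
\]
\end{lemm}

The next two lemmas supply the points $v_i$ and a value of $\Lambda$.

\begin{lemm}\label{L2}
Suppose that $D$ has an admissible arc. For all large $R$ there are $k\asymp R^2/(\log R)^2$ points $v_i\in\Z^2\cap\Sigma$ with $|v_i|\le R$ for which \eqref{sep} holds with some $\Lambda>0$.
\end{lemm}

\begin{lemm}\label{L3}
If $\Phi$ has algebraic coefficients, then in Lemma \ref{L2} we may take $\Lambda=\exp(-e^{Ck})$, with $C$ independent of $R$. If $\Phi$ is also linear in $Y$, we may take $\Lambda=\exp(-Ck\log R)$.
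\end{lemm}

The last lemma reduces Theorem \ref{T1} to Theorem \ref{T2}.

\begin{lemm}\label{L4}
Every algebraic oval has an admissible arc. If the oval is defined over $\Qb$, then $\Phi$ may be taken with algebraic coefficients.
\end{lemm}

Lemma \ref{L1} is proved in Sections 3 and 5, Lemma \ref{L2} in Sections 4 and 6, and the other two in Section 7. The theorems are deduced in Section 8. Implied constants may depend on $D$, $\Sigma$ and $\Phi$. We write $e(x)=e^{2\pi ix}$, and note that $H(u)\asymp|u|$.

\section{Initial manipulations for Lemma \ref{L1}}

Let $\rho(u)$ be the radius of curvature of $\partial D$ at the point with outer normal $u$. Hlawka's asymptotic formula \textbf{\cite{H}} states that for $|\xi|\ge1$,
\[
\widehat{1_D}(\xi)=\frac{\sqrt{\rho(\xi)}\,e(-H(\xi)+\frac38)+\sqrt{\rho(-\xi)}\,e(H(-\xi)-\frac38)}{2\pi|\xi|^{3/2}}+O(|\xi|^{-5/2}).
\]
Fix a smooth even function $\psi\ge0$ of integral $1$, supported in the unit disc. For large $T$ put
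\[
F(t)=\sum_{m\in\Z^2\setminus\{0\}}a(m)\,\widehat\psi(m/T)\cos\big(2\pi tH(m)-\tfrac{3\pi}4\big),\qquad a(m)=\frac{\sqrt{\rho(m)}}{\pi|m|^{3/2}} .
\]
We have $a(m)\asymp|m|^{-3/2}$, so that $F(t)\ll T^{1/2}$ for all real $t$.

Let $J=[T^{1/4},2T]$ and $t\in J$. Convolve $1_{tD}$ with $T^2\psi(Tx)$ and sum over $\Z^2$. By Poisson summation the result is
\[
\operatorname{area}(D)\,t^2+\sqrt t\,F(t)+O(1).
\]
If $D$ contains the disc of radius $1/\gamma$ about the origin, the same sum lies between the numbers of lattice points in $(t-\gamma/T)D$ and in $(t+\gamma/T)D$. Hence
\begin{equation}\label{sand}
P(t-\gamma/T)-O(1)\le\sqrt t\,F(t)\le P(t+\gamma/T)+O(1)\qquad(t\in J).
\end{equation}
Nowak \textbf{\cite{N2}} proved that $\int_0^XP(t)^2dt\ll X^2$ for $X\ge1$. Together with \eqref{sand} this gives
\begin{equation}\label{ms}
\int_JF(t)^2dt\ll T .
\end{equation}

\section{Auxiliary lemmas}

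In this section $D$ has an admissible arc. By Puiseux's theorem there are an integer $r\ge1$ and a Laurent series $y(s)=\sum_jc_js^j$ with
\[
\Phi(\beta+s^r,y(s))=0 .
\]
Since $\beta$ is a pole or a branch point, we can arrange that $c_j\ne0$ for some $j$ with $j/r\notin\Z_{\ge0}$. Let $j_0$ be the least such index.

We first specialize the coefficients to algebraic numbers.

\begin{lemm}\label{A1}
There are a valuation ring $\mathcal V$ of $\C$, a homomorphism $\sigma:\mathcal V\to\Qb$ whose kernel is the maximal ideal, a number field $K$ and an integer $N\ge1$ such that:

\emph{(i)} the coefficients of $\Phi$ and the numbers $\beta$, $c_j$ and $1/c_{j_0}$ lie in $\mathcal V$, and $\sigma$ maps them into $\mathcal O_K[1/N]$;

\emph{(ii)} $\Phi^\sigma$ is absolutely irreducible and has the same degree in $Y$ as $\Phi$;

\emph{(iii)} $\sigma(\beta)\notin\Q$.
\end{lemm}

\begin{proof}
The numbers in (i) lie in a finitely generated subring $A$ of $\C$. This is Eisenstein's theorem. Indeed, write $y=\sum_{j\le l}c_js^j+s^lz$ with $l$ large. As $y$ is a simple root, $z$ satisfies an equation $z=s\Psi(s,z)$ with $\Psi$ a polynomial. So the coefficients of $z$ lie in the ring generated by those of $\Psi$.

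By the Bertini--Noether theorem \textbf{\cite[Chapter 9]{FJ}}, after inverting one non-zero element of $A$ we may assume that (ii) holds for every homomorphism $\sigma:A\to\Qb$. Such homomorphisms exist by the Nullstellensatz.

If $\beta$ is algebraic, then $\sigma(\beta)$ is a conjugate of $\beta$, and (iii) holds. If $\beta$ is transcendental, then all but finitely many elements of $\Qb$ occur as $\sigma(\beta)$ \textbf{\cite[Proposition 5.23]{AM}}, and we choose an irrational one.

The ring $\sigma(A)$ is finitely generated, so it lies in some $\mathcal O_K[1/N]$. Finally, $\sigma$ extends to a valuation ring of $\C$ as required, by \textbf{\cite[Theorem 5.21]{AM}}.
\end{proof}

Note that $\Q\subset\mathcal V$. Let $q(x)\ne0$ be the product of the leading coefficient and the discriminant of $\Phi^\sigma$, viewed as a polynomial in $Y$. Let $q_0\in\Q[x]$ be its norm from $K$. We define the non-zero binary form
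\[
\Delta(u)=N'u_2^{\,1+\deg q_0}\,q_0(u_1/u_2),
\]
where $N'$ is a power of $N$ with $N'q_0\in\Z[x]$.

For a prime $p$, let $\Z_p^{\rm ur}$ be the ring of integers of the maximal unramified extension of $\Q_p$. Let $\mathcal R_p$ be the set of $y\in\Qb$ which every embedding $\Qb\to\Qb_p$ maps into $\Z_p^{\rm ur}$. This is a ring in which the integers prime to $p$ are invertible.

\begin{lemm}\label{A2}
Let $m\in\Z^2\cap\Sigma$ be primitive with $\Delta(m)\neq0$, and put $\xi=m_1/m_2$. Then $y_m=H(m)/m_2$ lies in $\mathcal V$. Let $p\nmid N$ be a prime which is unramified in $K$.

\emph{(i)} If $p\nmid\Delta(m)$, then $\sigma(y_m)\in\mathcal R_p$.

\emph{(ii)} Suppose that $\Phi^\sigma(\xi,Y)$ is irreducible over $K$, and that for some embedding $\iota:K\to\Q_p$ the number $m_1-\iota\sigma(\beta)m_2$ has $p$-adic valuation exactly $1$. Then $p\nmid m_2$ and $\sigma(y_m)\notin\mathcal R_p$.
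\end{lemm}

\begin{proof}
By \eqref{phi}, $y_m$ is a root of $\Phi(\xi,Y)$. The leading coefficient of this polynomial is a unit of $\mathcal V$, because $q(\xi)\ne0$. Hence $y_m\in\mathcal V$, and $\sigma(y_m)$ is a root of $\Phi^\sigma(\xi,Y)$.

In case (i) we have $p\nmid m_2$. Under any embedding into $\Qb_p$, the polynomial $\Phi^\sigma(\xi,Y)$ has coefficients in $\Z_p^{\rm ur}$, and its leading coefficient and discriminant are units. By Hensel's lemma all its roots lie in $\Z_p^{\rm ur}$.

In case (ii), $p\mid m_2$ would force $p\mid m_1$, so $p\nmid m_2$. Choose $s\in\Qb_p$ with $s^r=\xi-\iota\sigma(\beta)$. Then $s$ has valuation $1/r$. The series
\[
y^*=\sum_j\iota\sigma(c_j)s^j
\]
converges to a root of $\Phi^{\iota\sigma}(\xi,Y)$. By the choice of $j_0$, its terms with $j<j_0$ lie in $\Z_p$. The remaining terms have a sum of valuation exactly $j_0/r$, since $\iota\sigma(c_{j_0})$ is a unit. As $j_0/r\notin\Z_{\ge0}$, we get $y^*\notin\Z_p^{\rm ur}$. By irreducibility, $\iota$ extends to an embedding of $\Qb$ which sends $\sigma(y_m)$ to $y^*$.
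\end{proof}

We also need Hilbert's irreducibility theorem in a quantitative form.

\begin{lemm}\label{A3}
The number of rationals $\xi$ of height at most $R$ for which $\Phi^\sigma(\xi,Y)$ is not irreducible over $K$ is $O(R^{3/2}\log R)$.
\end{lemm}

\begin{proof}
These $\xi$ lie in a thin subset of $K$, and hence form a thin subset of $\Q$. The stated bound holds for every thin subset of $\Q$. For these three facts see \textbf{\cite[Chapter 3]{S}}.
\end{proof}

\section{Proof of Lemma \ref{L1}}

\subsection{Removing the high frequencies}

Fix an even Schwartz function $\kappa\ge0$ of integral $1$, such that $\widehat\kappa$ is non-negative and supported in $[-1,1]$. Let $U$ be a large constant multiple of $R$, and put $\kappa_U(s)=U\kappa(Us)$. Then
\[
F_U(t):=(F*\kappa_U)(t)=\sum_{m\neq0}b(m)\cos\big(2\pi tH(m)-\tfrac{3\pi}4\big),
\]
where $b(m)=a(m)\widehat\psi(m/T)\widehat\kappa(H(m)/U)$. Only points with $|m|\ll R$ occur, and $T$ is much larger than $R$. Thus $b(m)\ge0$, and
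\[
B_0:=\sum_mb(m)\ll R^{1/2},\qquad B_1:=\sum_{i\le k}b(v_i)\gg kR^{-3/2}.
\]
By \eqref{sep} the $v_i$ are distinct and non-zero, so $B_1\le B_0$. We take $\eta=c_1k/R^2$, with the constant $c_1$ so small that $\eta B_0\le B_1$. In particular $\eta\le1$.

\subsection{Evaluation of the weighted mean}

Write $\lambda_i=H(v_i)$ and
\[
W(t)=\prod_{i\le k}\Big(1\pm\eta\cos\big(2\pi t\lambda_i-\tfrac{3\pi}4\big)\Big)
=\sum_{\epsilon\in\{0,\pm1\}^k}\Big(\pm\frac\eta2\Big)^{|\epsilon|}e\Big(t\,\epsilon\cdot\lambda-\frac38\sum_i\epsilon_i\Big),
\]
where $|\epsilon|$ is the number of non-zero coordinates. We have $0\le W\le(1+\eta)^k$, and the absolute values of the coefficients sum to $(1+\eta)^k\le2^k$.

Put $w(t)=1-t/T$ and $\omega(\delta)=\int_0^Tw(t)e(\delta t)\,dt$. Then
\[
\omega(0)=T/2,\qquad\Re\,\omega(\delta)\ge0,\qquad|\omega(\delta)|\le\min\big(T/2,\,1/|\delta|\big).
\]
Hence \eqref{sep} gives
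\begin{equation}\label{mass}
\int_0^TW(t)w(t)\,dt=\frac T2+O(2^k/\Lambda)\le T .
\end{equation}

Next consider
\[
I=\int_0^TF_U(t)W(t)w(t)\,dt=\sum_mb(m)\,\Re\int_0^Te\big(-tH(m)+\tfrac38\big)W(t)w(t)\,dt .
\]
Fix $m$. By \eqref{sep}, at most one $\epsilon$ satisfies $|\epsilon\cdot\lambda-H(m)|<\Lambda/2$. All the other $\epsilon$ contribute $O(b(m)2^k/\Lambda)$ in total. Since $H(m)\gg1$ and $\Lambda$ is small, an exceptional $\epsilon$ has $\epsilon\cdot\lambda>0$. This leaves two possibilities.

If $\epsilon$ is the $i$-th unit vector, its contribution to $\pm I$ is
\[
\frac\eta2\,b(m)\,\Re\,\omega\big(\lambda_i-H(m)\big)\ge0 .
\]
This case occurs for $m=v_i$, where the contribution equals $\eta b(v_i)T/4$. If instead $|\epsilon|\ge2$, the contribution is at most $\eta^2b(m)T/8$ in absolute value. Summing over $m$, we obtain
\begin{equation}\label{I}
\pm I\ge\frac{\eta B_1}4T-\frac{\eta^2B_0}8T-O(2^kR^{1/2}/\Lambda)\ge(B-1)T,
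\end{equation}
where $B=\eta B_1/8\gg k^2R^{-7/2}$. As $k\ge CR^{7/4}$, we may assume that $B\ge8$.

\subsection{Return to $P(t)$}

We have $I=\int_\R F(t)\widetilde W(t)\,dt$, with
\[
\widetilde W(t)=\int_0^TW(s)w(s)\kappa_U(s-t)\,ds .
\]
Here $0\le\widetilde W\le(1+\eta)^k$, and $\int_\R\widetilde W\le T$ by \eqref{mass}. The rapid decay of $\kappa$ gives $\int_{\R\setminus J}\widetilde W\ll2^kT^{1/4}$. So $\R\setminus J$ contributes $O(2^kT^{3/4})$ to $I$, which is at most $T$.

Let $\mathcal E=\{t\in J:\pm F(t)>B/2\}$. The range $J\setminus\mathcal E$ contributes at most $BT/2$ to $\pm I$. By \eqref{I},
\[
e^{\eta k}\int_{\mathcal E}|F(t)|\,dt\ge\Big(\frac B2-2\Big)T\ge2T .
\]
Cauchy's inequality and \eqref{ms} now give $\operatorname{meas}\mathcal E\gg Te^{-2\eta k}$.

For $t\in\mathcal E$, the point $t'=t\pm\gamma/T$ lies in $[1,3T]$, and $\pm P(t')>(B/4)\sqrt{t'}$ by \eqref{sand}. Since $\eta k\ll k^2/R^2$, the lemma follows on replacing $T$ by $T/3$.

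\section{Proof of Lemma \ref{L2}}

Let $Z=c_2R^2/\log R$, where $c_2$ is a small constant. Let $\mathcal P$ be the set of primes $p\in(Z,2Z]$ for which there is an embedding $\iota_p:K\to\Q_p$. The prime ideal theorem gives $\#\mathcal P\asymp Z/\log Z$. For large $R$ these primes are unramified in $K$ and do not divide $N$. Put $\beta_p=\iota_p\sigma(\beta)\in\Z_p$ and
\[
\Gamma_p=\{m\in\Z^2:m_1\equiv\beta_pm_2\ (\mathrm{mod}\ p)\},\quad
\Gamma_p'=\{m\in\Z^2:m_1\equiv\beta_pm_2\ (\mathrm{mod}\ p^2)\}.
\]
These lattices have indices $p$ and $p^2$ in $\Z^2$.

If $0<|m|\le R$ and $m\in\Gamma_p$, then $p$ divides the numerator of the norm of $m_1-\sigma(\beta)m_2$. That numerator has size $Z^{O(1)}$, and it is non-zero because $\sigma(\beta)\notin\Q$. Therefore
\begin{equation}\label{few}
\#\{p\in\mathcal P:m\in\Gamma_p\}\ll1\qquad(0<|m|\le R).
\end{equation}

\subsection{A lattice point for each prime}

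Let $\delta>0$ be a small constant, independent of $c_2$. By \eqref{few}, only $O(\delta^2Z/\log Z)$ of the lattices $\Gamma_p$ contain a non-zero vector shorter than $\delta\sqrt{Z/\log Z}$. We discard the corresponding primes, which make up at most half of $\mathcal P$. For each remaining $p$, Minkowski's second theorem provides a basis $f,g$ of $\Gamma_p$ with $|f|,|g|\ll\sqrt{Z\log Z}$.

The sector $\Sigma$ is open, so there is an $n\in\Gamma_p$ with $|n|\ll\sqrt{Z\log Z}$ such that $n$, $n+f$ and $n+g$ all lie in $\Sigma$. If $c_2$ is small enough, these three points have length at most $R$. At least one of them is outside $\Gamma'_p$. Divide it by the greatest common divisor of its coordinates, which is less than $p$. We obtain a primitive point
\[
m_p\in\Sigma\cap(\Gamma_p\setminus\Gamma_p'),\qquad|m_p|\le R .
\]

We next discard those $p$ for which $\Delta(m_p)=0$, or for which $m_p$ fails the irreducibility hypothesis of Lemma \ref{A2}(ii). By Lemma \ref{A3} and \eqref{few}, there are $O(R^{3/2}\log R)$ such primes. We are left with $\gg Z/\log Z$ primes.

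\subsection{Selection of the primes}

Draw an arrow from $p$ to $p'\ne p$ when $p'\mid\Delta(m_p)$. Since $0<|\Delta(m_p)|\le Z^{O(1)}$, only $O(1)$ arrows leave each prime. The underlying graph thus has bounded average degree. By Tur\'an's theorem it has an independent set $\mathcal S$ of size
\[
k\asymp Z/\log Z\asymp R^2/(\log R)^2 .
\]
Lemma \ref{A2} shows that for distinct $p,p'\in\mathcal S$,
\begin{equation}\label{own}
\sigma(y_{m_p})\notin\mathcal R_p,\qquad\sigma(y_{m_{p'}})\in\mathcal R_p .
\end{equation}

Suppose that $\sum_{p\in\mathcal S}e_pH(m_p)=0$, with integers $|e_p|\le2$ which are not all zero. Applying $\sigma$ gives
\[
\sum_{p\in\mathcal S}e_p\,(m_p)_2\,\sigma(y_{m_p})=0 .
\]
Choose $p$ with $e_p\ne0$. By \eqref{own}, all the other terms lie in $\mathcal R_p$. The integer $e_p(m_p)_2$ is prime to $p$, so $\sigma(y_{m_p})\in\mathcal R_p$. This contradicts \eqref{own}. Hence the finitely many sums in \eqref{sep}, formed with the points $m_p$ for $p\in\mathcal S$, are all non-zero. This proves Lemma \ref{L2}.

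\section{Proofs of Lemma \ref{L3} and Lemma \ref{L4}}

Suppose that $\Phi$ has algebraic coefficients. As $\Phi$ is irreducible and involves $Y$, the polynomial $\Phi(\xi,Y)$ is non-zero for every $\xi$. By \eqref{phi}, each $H(v_i)$ is therefore algebraic, of degree at most a constant $d_0$ and of absolute logarithmic height $O(\log R)$.

A sum $\alpha$ as in \eqref{sep} has degree at most $d_0^{\,k}$ and height $h(\alpha)\ll k\log R$. It is non-zero, so Liouville's inequality gives
\[
\log|\alpha|\ge-\deg(\alpha)\,h(\alpha)\ge-e^{Ck}.
\]
If $\Phi$ is linear in $Y$, then all the $H(v_i)$ lie in one fixed number field, and $\deg\alpha\ll1$. This proves Lemma \ref{L3}.

For Lemma \ref{L4}, let $D$ be an algebraic oval. Its boundary is analytic with non-zero curvature, so $H$ is real-analytic on $\R^2\setminus\{0\}$. The tangent lines $\langle x,u\rangle=H(u)$ lie on the dual curve, and by analyticity they lie on one irreducible component of it. Hence \eqref{phi} holds on $\Sigma=\{u_2>0\}$ for an irreducible $\Phi$. If $D$ is defined over $\Qb$, then so is this component.

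We claim that $Y(x)$ has a branch point with $\Im\beta>0$. Suppose that it has none. By the monodromy theorem, the function $h(x)=H(x,1)$, which is analytic along $\R$, then continues meromorphically to the whole upper half-plane. For large positive $x$ we have
\begin{equation}\label{inf}
h(x)=x\,H(1,1/x).
\end{equation}
The right side extends holomorphically to all complex $x$ of large modulus. So \eqref{inf} persists in the upper half-plane for large $|x|$, and hence for large negative $x$. There its left side is positive and its right side is negative, which is a contradiction. A non-real $\beta$ is not rational, and Lemma \ref{L4} follows.

\section{Deduction of Theorems \ref{T1} and \ref{T2}}

By Lemma \ref{L4} it is enough to prove Theorem \ref{T2}. Let $V$ be large, and put $R=C_1V^2(\log V)^8$. Take the points given by Lemma \ref{L2}. If the constant $C_1$ is large enough, then $ck^2R^{-7/2}\ge V$, with $c$ as in Lemma \ref{L1}. Moreover
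\[
k\asymp V^4(\log V)^{14},\qquad k^2/R^2\asymp V^4(\log V)^{12}.
\]
Lemma \ref{L1} shows that, with a new constant $C$,
\begin{equation}\label{fin}
\operatorname{meas}\{1\le t\le T:\pm P(t)>V\sqrt t\,\}\ge T\exp\big(-CV^4(\log V)^{12}\big)
\end{equation}
whenever $T\ge(2^k/\Lambda)^C$. Letting $T\to\infty$ gives the statement about densities. In particular $P(t)/\sqrt t$ is unbounded above.

Now suppose that $\Phi$ has algebraic coefficients. By Lemma \ref{L3}, the bound \eqref{fin} holds when
\[
\log_2T=C_2V^4(\log V)^{14},
\]
for a suitable constant $C_2$. Its right side then exceeds $\sqrt T$, so there is a $t\in[\sqrt T,T]$ with $P(t)>V\sqrt t$. For this $t$ we have $V\asymp(\log_2t)^{1/4}(\log_3t)^{-7/2}$.

If $\Phi$ is also linear in $Y$, we may instead take $\log T=C_2V^4(\log V)^{15}$. The same argument then gives a $t$ for which $V\asymp(\log t)^{1/4}(\log_2t)^{-15/4}$. Letting $V\to\infty$ proves both $\Omega_+$ estimates.

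\end{document}
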